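\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial} \def\O{\Omega} \def\ol{\overline} \def\wt{\widetilde}
\def\R{\mathbb{R}} \def\n{\vec{n}}
\def\cS{\mathcal{S}} \def\cK{\mathcal{K}} \def\cJ{\mathcal{J}} \def\cA{\mathcal{A}}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\DeclareMathOperator{\dist}{dist}

\title{A supersolution proof of the blow-up time estimates for the heat equation with a local nonlinear Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the heat equation in a bounded $C^2$ domain, with $\p u/\p n=u^q$ on a boundary piece $\Gamma_1$ and $\p u/\p n=0$ elsewhere. Yang and Zhou proved that the solution blows up and bounded the blow-up time from both sides in terms of the area $|\Gamma_1|$. Their lower bound and its later improvements come from representation formulas for the solution. We obtain it by comparison with one explicit supersolution. The argument is the same in all dimensions and needs no convexity. It also gives the order $|\Gamma_1|^{-1}$ as $|\Gamma_1|\to0$, which matches the upper bound and was conjectured by Yang and Zhou. Short proofs of existence, uniqueness and the upper bound are included, so none of their results is assumed.
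\end{abstract}

\section{Introduction and Notations}

Let $\O\subset\R^n$ ($n\ge2$) be a bounded domain\footnote{Connectedness is used only when $u_0$ has zeros, to prove that $u^*>0$ and hence that $T^*<\infty$. Both assertions can fail without it. The bounds (\ref{upper}), (\ref{lower}) and (\ref{log}) do not need it.} with $C^2$ boundary. Write $\p\O$ as a disjoint union $\Gamma_1\cup\wt\Gamma\cup\Gamma_2$, where $\Gamma_1\ne\emptyset$ and $\Gamma_2$ are relatively open and $\wt\Gamma$ is their common $C^1$ boundary. Thus $\Gamma_1$ and $\Gamma_2$ lie locally on the two sides of $\wt\Gamma$, and $\wt\Gamma$ has zero area. The problem under consideration is
\be\label{prob}
\left\{\begin{array}{lll}
u_t=\Delta u &\text{in}& \O\times(0,T],\\
\p_n u=u^q &\text{on}& \Gamma_1\times(0,T],\\
\p_n u=0 &\text{on}& \Gamma_2\times(0,T],\\
u(\cdot,0)=u_0 &\text{in}& \O,
\end{array}\right.
\ee
with $q>1$ and $0\le u_0\in C^1(\ol\O)$, $u_0\not\equiv0$. Yang and Zhou \cite{YZ16} proposed it as a model for a spacecraft whose insulation is damaged on $\Gamma_1$, and we adopt their notion of solution. For $x\in\p\O$ with exterior unit normal $\n(x)$, put $x_h=x-h\n(x)$ and
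\[\p_n u(x,t)=\lim_{h\to0^+}Du(x_h,t)\cdot\n(x).\]
Let $\chi$ equal $1$ on $\Gamma_1$, $\frac12$ on $\wt\Gamma$ and $0$ on $\Gamma_2$, and let $\cA_T=C^{2,1}(\O\times(0,T])\cap C(\ol\O\times[0,T])$. Until solutions are known to be nonnegative, $u^q$ is read as $|u|^q$.

\begin{definition}
A solution to (\ref{prob}) on $[0,T]$ is a function $u\in\cA_T$ which satisfies the heat equation, the initial condition, and $\p_nu=\chi u^q$ at every point of $\p\O\times(0,T]$.
\end{definition}

\begin{definition}
The maximal existence time $T^*$ is the supremum of those $T$ for which there is a solution on $[0,T]$. A maximal solution $u^*$ is a function on $\ol\O\times[0,T^*)$ which is a solution on $[0,T]$ for each $T\in(0,T^*)$.
\end{definition}

We write $M_0=\max_{\ol\O}u_0$, and $|E|$ for the area of $E\subset\p\O$. The letters $c$ and $C$, with or without numerical subscripts, are positive constants depending only on $n$ and $\O$. The next three statements contain Theorems 1.3--1.5 of \cite{YZ16}. The third is our main concern.

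\begin{theorem}\label{Thm, existence}
The time $T^*$ is positive, and (\ref{prob}) has exactly one maximal solution $u^*$. It is positive on $\ol\O\times(0,T^*)$, and it is unbounded if $T^*<\infty$.
\end{theorem}

\begin{theorem}\label{Thm, upper}
The time $T^*$ is finite, so that $\sup_{\ol\O\times[0,T^*)}u^*=\infty$. If $\min_{\ol\O}u_0>0$, then
\be\label{upper}
T^*\le\frac1{(q-1)|\Gamma_1|}\int_\O u_0^{1-q}\,dx.
\ee
\end{theorem}

\begin{theorem}\label{Thm, lower}
There is $c=c(n,\O)>0$ such that
\be\label{lower}
T^*\ge\frac{c}{(q-1)\,|\Gamma_1|\,M_0^{q-1}\,\big(1+qM_0^{q-1}\big)^{n}}.
\ee
In particular, $T^*\to\infty$ in each of the limits $|\Gamma_1|\to0$, $M_0\to0$ and $q\to1$. Moreover, there is $C_*=C_*(n,\O,q)$, bounded as $q\to1$, such that
\be\label{log}
T^*\ge C_*^{-\frac2{n+2}}\Big[\ln\big(|\Gamma_1|^{-1}\big)-(n+2)(q-1)\ln M_0-\ln(q-1)-\ln C_*\Big]^{\frac2{n+2}}
\ee
whenever the right side is defined, that is, whenever the bracket is nonnegative.
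\end{theorem}

Inequality (\ref{log}) is the lower bound of \cite{YZ16}, and here it is an arithmetic consequence of (\ref{lower}). For fixed $\O$, $q$ and $u_0$ with $\min u_0>0$, the bounds (\ref{upper}) and (\ref{lower}) show that $T^*$ is comparable to $|\Gamma_1|^{-1}$, whatever the shape of $\Gamma_1$. This was conjectured from numerical experiments in \cite[Section 4]{YZ16}, and we know of no earlier proof.

For $\Gamma_1=\p\O$, Walter \cite{Walter} studied blow-up by means of comparison functions, and Payne and Schaefer \cite{PS} derived lower bounds in convex domains from differential inequalities. Rial and Rossi \cite{RR} introduced the energy function which leads to (\ref{upper}), both in \cite{YZ16} and below.

For general $\Gamma_1$, Yang and Zhou improved (\ref{log}) in \cite{YZconvex, YZ18, YZ19}. The closest result to ours is in \cite{YZ19}. Without convexity, it gives the order $|\Gamma_1|^{-1/(n-1)}$ for $n\ge3$ and $|\Gamma_1|^{-1}/\ln(|\Gamma_1|^{-1})$ for $n=2$. All of these proofs analyze an integral representation of $u^*$. So does the recent work of Hwang \cite{Hwang} on time-dependent sources carried by whole components of the boundary.

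We instead compare $u^*$ with $M_0e^{\Lambda t}(1+b\phi(x))$, where $\phi$ is an explicit modification of a Newtonian potential. Its sources lie just outside $\ol\O$, as in the classical method of fundamental solutions. Hence $\phi\in C^2(\ol\O)$, and its properties are checked by differentiating under the integral sign. The curvature of $\p\O$ is absorbed by multiplying distances by an exponential of the distance to the boundary. Related devices are known from test functions for Neumann problems \cite{Barles} and from conformal changes which make a boundary convex \cite{Wang}.

Two standard facts about a compact $C^2$ boundary will be used. First, the signed distance to $\p\O$, taken negative in $\O$, is $C^2$ near $\p\O$. For $y\in\p\O$ and $|s|\le h_0$, with $h_0=h_0(\O)$ small, it has value $s$ and gradient $\n(y)$ at $y+s\n(y)$; see \cite[Section 14.6]{GT}. Flattening it away from $\p\O$ gives $\rho\in C^2(\R^n)$ with these same properties, with $\rho\le0$ on $\ol\O$, and with bounded second derivatives. By Taylor's formula, there is $A=A(\O)\ge1$ such that
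\be\label{taylor}
|\rho(z)-(z-x)\cdot\n(x)|\le A|z-x|^2,\qquad x\in\p\O,\ z\in\R^n.
\ee
We may assume $h_0\le1/(4A)$. Secondly, since $\p\O$ is covered by finitely many graphs,
\be\label{area}
|\p\O\cap B(x,s)|\le Cs^{n-1}\quad(x\in\R^n,\ s>0),\qquad
|\p\O\cap B(x,s)|\ge cs^{n-1}\quad(x\in\p\O,\ 0<s\le1).
\ee

Sections \ref{Sec, upper} and \ref{Sec, lower} prove Theorems \ref{Thm, upper} and \ref{Thm, lower}, independently of each other. Appendices \ref{App, jump} and \ref{App, existence} supply the comparison principle and Theorem \ref{Thm, existence}.

\section{Upper Bound of the Blow-up Time}\label{Sec, upper}

The construction of $u^*$ in Appendix \ref{App, existence} shows that for each $T<T^*$,
\be\label{flux}
\sup\big\{|Du^*(x_h,t)\cdot\n(x)|:\ x\in\p\O,\ 0<h\le h_0,\ 0<t\le T\big\}<\infty.
\ee
This allows us to apply the computation of \cite{RR} to $u^*$ itself, with no approximating problems.

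\begin{proof}[Proof of Theorem \ref{Thm, upper}]
Fix $0<\tau<T<T^*$. By Theorem \ref{Thm, existence}, $w=(u^*)^{1-q}/(q-1)$ is positive and continuous on $\ol\O\times[\tau,T]$. It satisfies
\[w_t-\Delta w=-q\,(u^*)^{-q-1}|Du^*|^2\le0,\qquad \p_nw=-\chi.\]
Let $\O_h=\{x\in\O:\dist(x,\p\O)>h\}$. For small $h$, the map $x\mapsto x_h$ is a $C^1$ diffeomorphism of $\p\O$ onto $\p\O_h$ whose Jacobian $j_h$ tends uniformly to $1$. The exterior normal of $\O_h$ at $x_h$ is $\n(x)$, so the divergence theorem gives
\[\int_{\O_h}\big[w(x,T)-w(x,\tau)\big]\,dx\le\int_\tau^T\!\!\int_{\p\O}Dw(x_h,t)\cdot\n(x)\,j_h(x)\,dS_x\,dt.\]
By (\ref{flux}) and dominated convergence, the right side tends to $-(T-\tau)|\Gamma_1|$ as $h\to0$. Dropping $w(\cdot,T)>0$ and letting $T\to T^*$, we get
\[T^*\le\tau+\frac1{(q-1)|\Gamma_1|}\int_\O (u^*)^{1-q}(x,\tau)\,dx<\infty.\]
Hence $u^*$ is unbounded, by Theorem \ref{Thm, existence}. If $\min u_0>0$, letting $\tau\to0$ yields (\ref{upper}).
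\end{proof}

\section{Lower Bound of the Blow-up Time}\label{Sec, lower}

\subsection{Derivation of the lower bound}

We need a small function which has flux at least $1$ on $\Gamma_1$ and whose Laplacian is at most a multiple of $|\Gamma_1|$.

\begin{lemma}\label{Lemma, barrier}
There are $R_0\in(0,1]$ and $C_0$, depending only on $n$ and $\O$, with the following property. For every $R\in(0,R_0]$ there is $\phi\in C^2(\ol\O)$ such that
\[0\le\phi\le C_0R\ \text{ in }\ol\O,\qquad \p_n\phi\ge\chi\ \text{ on }\p\O,\qquad \Delta\phi\le C_0|\Gamma_1|R^{-n}\ \text{ in }\O.\]
\end{lemma}

\begin{proof}
Fix a $C^1$ function $\eta:[0,\infty)\to[0,2]$ with $\eta(s)=e^s$ for $s\le\frac12$ and $\eta(s)=0$ for $s\ge1$. Since $|\ol\Gamma_1|=|\Gamma_1|>0$, we can choose $0<\delta\le\min\{h_0,R/4\}$ so small that
\[G=\{y\in\p\O:\dist(y,\Gamma_1)<\delta\}\]
satisfies $|G|\le2|\Gamma_1|$. No constant below depends on $\delta$. For $y\in G$ and $x\in\ol\O$, put
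\[z=y+\delta\n(y),\qquad \ell=|x-z|,\qquad r=r_y(x)=e^{-A\rho(x)}\ell,\]
and define
\[\psi(x)=\int_G f\big(r_y(x)\big)\,dS_y,\qquad\text{where}\quad f(r)=\int_r^\infty s^{1-n}\eta(s/R)\,ds.\]
The point $z$ has distance $\delta$ from $\ol\O$, so $r\ge\ell\ge\delta$. Therefore $\psi\in C^2(\ol\O)$ and $|x-y|\le\ell+\delta\le2r$.

\smallskip
\emph{Size.} By Fubini's theorem, the inequality $|x-y|\le2r$ and (\ref{area}),
\be\label{size}
0\le\psi(x)=\int_0^R s^{1-n}\eta(s/R)\,\big|\{y\in G:r_y(x)<s\}\big|\,ds\le CR.
\ee

\emph{Normal derivative.} Let $x\in\p\O$. Then $r=\ell$, and (\ref{taylor}) with $\rho(z)=\delta$ gives
\[\p_nr=\frac{(x-z)\cdot\n(x)-A\ell^2}{\ell}\le-\frac\delta\ell,\qquad\text{so}\qquad \p_n\big[f(r)\big]\ge\frac{\delta}{\ell^{n}}\,\eta(\ell/R)\ge0.\]
Thus $\p_n\psi\ge0$ on $\p\O$. If $x\in\ol\Gamma_1$, then $G$ contains $\p\O\cap B(x,\delta)$, and $\ell\le2\delta\le R/2$ for $y$ in this set. By (\ref{area}),
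\[\p_n\psi(x)\ge c\,\delta^{n-1}\cdot\delta\,(2\delta)^{-n}=2^{-n}c=:c_1.\]

\emph{Laplacian.} Write $r=a\ell$ with $a=e^{-A\rho}\ge1$. The product rule gives $|Dr|^2=a^2+O(\ell)$ and $\Delta r=(n-1)a/\ell+O(1)$, with constants depending only on $n$ and $\O$. Hence $E=\Delta r-(n-1)|Dr|^2/r$ satisfies $|E|\le C_1$, and
\[\Delta\big[f(r)\big]=f''(r)|Dr|^2+f'(r)\Delta r=-r^{1-n}\Big[\frac{|Dr|^2}{R}\,\eta'(r/R)+E\,\eta(r/R)\Big].\]
Choose $R_0\le\min\{1,1/(2C_1)\}$ so small that $|Dr|^2\ge\frac12$ whenever $r\le R_0$. For $r\le R/2$ we have $\eta'(r/R)=\eta(r/R)$, so the right side is nonpositive. For $R/2\le r\le R$ it is at most $CR^{-n}$, and for $r\ge R$ it vanishes. Integration over $G$ gives $\Delta\psi\le C|\Gamma_1|R^{-n}$.

\smallskip
The function $\phi=\psi/c_1$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm, lower}]
Put
\[m=M_0^{q-1},\qquad b=e^2m,\qquad R=\min\Big\{R_0,\frac1{C_0qb}\Big\},\qquad \Lambda=C_0b\,|\Gamma_1|R^{-n},\qquad T=\frac1{(q-1)\Lambda}.\]
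With $\phi$ from Lemma \ref{Lemma, barrier}, define
\[U(x,t)=M_0e^{\Lambda t}\big(1+b\phi(x)\big).\]
Then $U(\cdot,0)\ge u_0$ and $U_t-\Delta U\ge M_0e^{\Lambda t}(\Lambda-b\Delta\phi)\ge0$. Since $b\phi\le1/q$, on $\p\O\times(0,T]$ we have
\[\chi U^q=\chi M_0e^{\Lambda t}\cdot m\,e^{(q-1)\Lambda t}(1+b\phi)^q\le\chi M_0e^{\Lambda t}\,b\le\p_nU.\]
If $T^*\le T$, the comparison principle (Lemma \ref{Lemma, comparison}) would give $0\le u^*\le U$ on $\ol\O\times[0,T^*)$. Then $u^*$ would be bounded, contrary to Theorem \ref{Thm, existence}. So $T^*>T$. As $R^{-1}\le C(1+qm)$, this proves (\ref{lower}).

To deduce (\ref{log}), let $\theta=1/(n+2)$, $p=(q-1)|\Gamma_1|$ and $X=1/(pm^{n+2})$. The bracket in (\ref{log}) is $\ln(X/C_*)$. If $X\ge1$, then $pm^{n+2}\le X^{-\theta}$ and $pm=p^{1-\theta}X^{-\theta}\le CqX^{-\theta}$. Hence (\ref{lower}) gives, for some $C_2\ge1$,
\[1/T^*\le Cq^n\max\{pm,\,pm^{n+2}\}\le C_2q^{n+1}X^{-\theta}.\]
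Take $C_*=(C_2q^{n+1})^{n+2}\ge1$. Since $\sqrt s\ge\ln s$, for $X\ge C_*$ we obtain $T^*\ge(X/C_*)^\theta\ge[\ln(X/C_*)]^{2\theta}$, which implies (\ref{log}).
\end{proof}

\subsection{Comparison to previous work}

Like the proof above, the earlier proofs take Theorem \ref{Thm, existence} as their starting point. From there, \cite{YZ16} solves a sequence of auxiliary problems, passes to a weak formulation and derives a representation formula on the boundary. H\"older's inequality then leads to a differential inequality of Bernoulli type. The paper \cite{YZ18} keeps the representation formula, divides the range of $\max u^*$ into levels and adds up the times needed to cross them. The paper \cite{YZ19} carries out that scheme with the Neumann heat kernel, so it also needs the existence of this kernel and a Gaussian bound for it. Lemma \ref{Lemma, barrier} and one comparison replace all of these steps.

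The same supersolution also recovers the main estimate of \cite{YZ19} in its whole range. Let
\[Y=m|\Gamma_1|^{1/(n-1)}\quad(n\ge3),\qquad Y=m|\Gamma_1|\ln\big(1+|\Gamma_1|^{-1}\big)\quad(n=2).\]
Theorem 1.2 of \cite{YZ19} states that $T^*\ge c/((q-1)Y)$ when $qY$ is below a constant depending on $n$ and $\O$. The set in (\ref{size}) has area at most $2|\Gamma_1|$, so
\[b\phi\le Cm\int_0^1\min\{1,|\Gamma_1|s^{1-n}\}\,ds\le CY.\]
When $qY$ is small, the condition $b\phi\le1/q$ therefore holds already for $R=R_0$. With this choice the proof gives $T^*\ge c/((q-1)m|\Gamma_1|)$, which implies the quoted estimate because $m|\Gamma_1|\le CY$.

\appendix
\section*{Appendices}

\section{Jump Relation}\label{App, jump}

Heat potentials are used only to construct the solution. The jump relation below is classical for continuous densities \cite[Chapter 5, Section 2]{Friedman}, and its form on $\wt\Gamma$ is due to Yang and Zhou \cite[Theorem A.3]{YZ16}. One rescaling proves both.

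Let $\Phi(x,s)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$ and $\Sigma=\p\O\times[0,T]$. For a bounded Borel function $g$ on $\Sigma$ and $\lambda>0$, put $\|g\|_\lambda=\sup_\Sigma e^{-\lambda t}|g(x,t)|$ and
\begin{align*}
\cS g(x,t)&=\int_0^t\!\!\int_{\p\O}\Phi(x-y,s)\,g(y,t-s)\,dS_y\,ds, && x\in\ol\O,\\
\cK_hg(x,t)&=\int_0^t\!\!\int_{\p\O}\frac{(y-x)\cdot\n(x)}{2s}\,\Phi(x_h-y,s)\,g(y,t-s)\,dS_y\,ds, && x\in\p\O,\ 0\le h\le h_0.
\end{align*}

\begin{lemma}\label{Lemma, jump}
The following hold.
\begin{itemize}
\item[(i)] $\cS g$ lies in $\cA_T$, solves the heat equation and vanishes at $t=0$. Also $\cK_0g\in C(\Sigma)$, and
\[\|\cS g\|_\lambda+\|\cK_0g\|_\lambda\le C\lambda^{-1/2}\|g\|_\lambda.\]
\item[(ii)] $|D\cS g(x_h,t)\cdot\n(x)|\le C\sup|g|$ for $(x,t)\in\Sigma$ and $0<h\le h_0$.
\item[(iii)] If $g=g_1+\chi g_2$ with $g_1,g_2\in C(\Sigma)$, then $\p_n\cS g=\cK_0g+\frac12g$ at every point of $\p\O\times(0,T]$.
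\end{itemize}
\end{lemma}

\begin{proof}
For $x,y\in\p\O$, (\ref{taylor}) gives $|(y-x)\cdot\n(x)|\le A|x-y|^2$. Since $h\le1/(4A)$, it follows that
\be\label{distance}
|x_h-y|^2\ge h^2+\tfrac12|x-y|^2.
\ee
So the kernels of $\cS$ and $\cK_h$ are bounded in absolute value by $Cs^{-n/2}e^{-|x-y|^2/(16s)}$. By (\ref{area}), for all $x\in\R^n$,
\be\label{gauss}
\int_{\p\O}s^{-n/2}e^{-|x-y|^2/(16s)}\,dS_y=s^{-n/2}\int_0^\infty e^{-\sigma}\,\big|\p\O\cap B(x,4\sqrt{s\sigma})\big|\,d\sigma\le Cs^{-1/2}.
\ee

(i) The norm estimate follows from (\ref{gauss}) and $\int_0^\infty e^{-\lambda s}s^{-1/2}\,ds=\sqrt{\pi/\lambda}$. For continuity, multiply the kernels by a continuous cut-off which is $0$ for $s\le\varepsilon$ and $1$ for $s\ge2\varepsilon$. With $t-s$ as the variable of integration, the resulting integrals have continuous kernels, so they are continuous. By (\ref{gauss}) they converge uniformly to $\cS g$ and $\cK_0g$ as $\varepsilon\to0$. For $x\in\O$ we may differentiate under the integral, because $\Phi$, extended by zero to $s\le0$, is a smooth solution of the heat equation away from the origin.

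(ii) Differentiation gives $D\cS g(x_h,t)\cdot\n(x)=\cK_hg(x,t)+\cJ_hg(x,t)$, where
\[\cJ_hg(x,t)=\int_0^t\!\!\int_{\p\O}\frac h{2s}\,\Phi(x_h-y,s)\,g(y,t-s)\,dS_y\,ds.\]
The kernel of $\cK_h$ is also at most $Cs^{-1-n/2}$ in absolute value. Together with (\ref{gauss}), this gives $|\cK_hg|\le C\sup|g|$. By (\ref{distance}) and (\ref{gauss}),
\[|\cJ_hg|\le C\sup|g|\int_0^\infty h\,s^{-3/2}e^{-h^2/(4s)}\,ds,\]
and the last integral equals $2\sqrt\pi$.

(iii) Fix $(x,t)\in\p\O\times(0,T]$. Dominated convergence gives $\cK_hg(x,t)\to\cK_0g(x,t)$, so we must show that $\cJ_hg(x,t)\to\frac12g(x,t)$. The part of $\p\O$ outside a fixed neighborhood of $x$ contributes $O(h)$. Near $x$, the boundary is the graph of a function $\gamma$ over the tangent plane $\n(x)^\perp$, with $\gamma(0)=0$ and $D\gamma(0)=0$. Substitute
\[y=x+h\xi+\gamma(h\xi)\,\n(x),\qquad s=h^2\sigma,\qquad \xi\in\n(x)^\perp.\]
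By (\ref{distance}), the new integrand is dominated by a multiple of $\sigma^{-1-n/2}e^{-(1+|\xi|^2)/(8\sigma)}$, which is integrable on $\n(x)^\perp\times(0,\infty)$. As $h\to0$, the integrand converges almost everywhere to
\[P(\xi,\sigma)\big[g_1(x,t)+\chi_x(\xi)\,g_2(x,t)\big],\qquad P(\xi,\sigma)=\frac1{2\sigma}\,\Phi\big(\xi+\n(x),\sigma\big).\]
Here $\chi_x\equiv\chi(x)$ if $x\notin\wt\Gamma$. If $x\in\wt\Gamma$, then $\chi_x$ is the indicator of a half-space with $0$ on its boundary, since $\wt\Gamma$ is $C^1$. The function $P$ is even in $\xi$, and
\[\iint P\,d\xi\,d\sigma=\frac1{4\sqrt\pi}\int_0^\infty\sigma^{-3/2}e^{-1/(4\sigma)}\,d\sigma=\frac12.\]
In both cases the limit of $\cJ_hg(x,t)$ is thus $\frac12[g_1(x,t)+\chi(x)g_2(x,t)]$.
\end{proof}

\section{Existence and Uniqueness}\label{App, existence}

For a locally Lipschitz function $F:\R\to\R$, consider
\be\label{probF}
u_t=\Delta u\ \text{ in }\O\times(0,T],\qquad \p_nu=\chi F(u)\ \text{ on }\p\O\times(0,T],\qquad u(\cdot,0)=u_0.
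\ee
The tools here are classical: a first touching point for comparison, the single-layer method \cite[Chapter 5]{Friedman} with Bielecki's exponentially weighted norm for existence, and truncation of $F$.

\begin{lemma}\label{Lemma, comparison}
Let $u,U\in\cA_T$ have normal derivatives at every point of $\p\O\times(0,T]$. Suppose that $u\le U$ at $t=0$ and
\[u_t-\Delta u\le U_t-\Delta U\ \text{ in }\O\times(0,T],\qquad \p_nu-\chi F(u)\le\p_nU-\chi F(U)\ \text{ on }\p\O\times(0,T].\]
Then $u\le U$. In particular, (\ref{probF}) has at most one solution in $\cA_T$.
\end{lemma}

\begin{proof}
Let $L$ exceed the Lipschitz constant of $F$ on a compact interval containing the ranges of $u$ and $U$. For large $\mu$, the function $w=e^{L\rho(x)+\mu t}$ satisfies $w_t>\Delta w$ and $\p_nw=Lw$. It suffices to show that $W=U-u+\varepsilon w$ is positive for each $\varepsilon>0$.

If it is not, there is a first time $t>0$ at which $W$ has a zero $x\in\ol\O$. If $x\in\O$, then $W_t-\Delta W\le0$ at $(x,t)$, which is impossible. If $x\in\p\O$, then $u-U=\varepsilon w$ at $(x,t)$, and so
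\[\p_nW\ge\chi\,[F(U)-F(u)]+L\varepsilon w>0\]
there. The mean value theorem gives $W(x_h,t)<0$ for small $h$, contradicting the choice of $t$.
\end{proof}

\begin{lemma}\label{Lemma, existence}
If $F$ is globally Lipschitz, then (\ref{probF}) has a solution $u\in\cA_T$ for every $T>0$. Moreover, $Du(x_h,t)\cdot\n(x)$ is bounded for $(x,t)\in\Sigma$ and $0<h\le h_0$.
\end{lemma}

\begin{proof}
Extend $u_0$ to a compactly supported $C^1$ function on $\R^n$ and let $v(\cdot,t)=\Phi(\cdot,t)*u_0$. Both $v$ and $Dv$ are bounded and continuous on $\R^n\times[0,T]$. By Lemma \ref{Lemma, jump}(i), for large $\lambda$ the map
\[g\longmapsto2\big[\chi F(v+\cS g)-\cK_0g-Dv\cdot\n\big]\]
is a contraction in the norm $\|\cdot\|_\lambda$ on the Banach space of bounded Borel functions on $\Sigma$. Its values have the form $g_1+\chi g_2$ with $g_1,g_2$ continuous, so Lemma \ref{Lemma, jump}(iii) applies to its fixed point $g$. Thus $u=v+\cS g$ satisfies
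\[\p_nu=Dv\cdot\n+\cK_0g+\tfrac12g=\chi F(u).\]
The remaining assertions follow from Lemma \ref{Lemma, jump}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm, existence}]
For $k>M_0$, Lemmas \ref{Lemma, comparison} and \ref{Lemma, existence} give a unique solution $u_k$ of (\ref{probF}) with $F(s)=\min\{|s|,k\}^q$, defined for all $t\ge0$. It solves (\ref{prob}) as long as $|u_k|\le k$, so $T^*>0$. By Lemma \ref{Lemma, comparison}, solutions of (\ref{prob}) are nonnegative and agree on their common time interval. They therefore define a unique maximal solution $u^*$.

On any interval $[0,T]$ where $u^*\le k$, uniqueness gives $u^*=u_k$. This proves (\ref{flux}). Suppose now that $T^*<\infty$ and $u^*\le k-1$ on $\ol\O\times[0,T^*)$. By continuity $|u_k|\le k$ up to a time later than $T^*$, which contradicts the definition of $T^*$.

For positivity we use the strong maximum principle and Hopf's lemma \cite[Chapter 3, Section 3]{PW}. The first says that a nonnegative solution of the heat equation which vanishes at $(x,t)\in\O\times(0,T^*)$ vanishes on $\O\times(0,t]$. As $u_0\not\equiv0$, we get $u^*>0$ in $\O\times(0,T^*)$. The second says that at a zero $(x,t)\in\p\O\times(0,T^*)$ we would then have $\liminf_{h\to0^+}u^*(x_h,t)/h>0$. By the mean value theorem, this limit equals $-\p_nu^*(x,t)=-\chi(x)\,u^*(x,t)^q=0$. So there is no such zero.
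\end{proof}

\end{document}
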